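\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of spatial diffusion\\ in a weakly random Hamiltonian flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Komorowski and Ryzhik showed that, in dimension $d\ge3$, a particle in a weak, frozen, mixing random medium diffuses in space at times that exceed the kinetic time by a small power of the inverse coupling. We give a short proof of this theorem, and of the error estimate for the momentum diffusion on which it rests, under the same hypotheses. Two explicit correctors yield a comparison principle for the true trajectory up to its first sharp turn or near return. The same principle shows that turns and returns are unlikely. No modified dynamics and no hypoelliptic theory are needed.
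\end{abstract}

\section{Introduction}

A particle crossing a weak random medium is deflected only slightly by each inhomogeneity that it meets. The deflections add up to a diffusion of the direction of motion, and on a still longer time scale the position should become Brownian. The obstacle to a proof is that the medium is frozen: a trajectory that revisits a region finds the same forces there.

The model is the flow
\begin{equation}\label{flow}
\dot X=\nabla_kH_\delta,\qquad \dot K=-\nabla_xH_\delta,\qquad
H_\delta(x,k)=H_0(|k|)+\sqrt\delta\,H_1(x,|k|),
\end{equation}
where $x,k\in\R^d$, $d\ge3$, and $H_1$ is a stationary random field. The momentum diffusion at times of order $\delta^{-1}$ was established by Kesten and Papanicolaou \cite{KP} for a random potential, and by Bal, Komorowski and Ryzhik \cite{BKR} for acoustic rays. Dimension two is treated in \cite{DGL,KR2}. Komorowski and Ryzhik \cite{KR} obtained a power rate of convergence, and deduced spatial diffusion at times of order $\delta^{-1-2\alpha}$ for small $\alpha>0$. For the hard-sphere Lorentz gas at low density, Lutsko and T\'oth \cite{LT} reach a similar conclusion by a coupling.

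The argument of \cite{KR} develops the cut-off method of \cite{KP}. The equations of motion are altered by path-dependent cut-offs, and an approximate martingale property of the altered flow is obtained by a long term-by-term expansion. After a stopping time the path is continued by the limit diffusion. That stopping time is estimated by counting oscillations of the momentum and by the hypoelliptic heat kernel bounds of \cite{KS}. We are not aware of a simpler proof in the literature.

We retain from \cite{KP,KR} the idea of stopping the particle at its first sharp turn or near return. The other steps are replaced by three observations.
\begin{enumerate}
\item After two explicit correctors are added to a test function, its derivative along the true flow involves, up to a small error, only the medium near a segment lying \emph{ahead} of the particle. Before the stopping time, this part of the medium can be exchanged for an independent copy. Thus the dynamics need not be modified.
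\item The outcome is a comparison principle for supersolutions of the limit equation. Turns and returns are both detected by \emph{nonnegative} supersolutions, so what happens after the stopping time is irrelevant.
\item The only bound needed on the density of the limit position follows from the energy identity on the sphere and an integration by parts.
\end{enumerate}

Each tool has a history. Correctors for test functions are classical \cite{PSV,Ku}, and our first corrector is a truncation of the one used formally in \cite[Section 2.6]{KR}. Averaging after a short time lag appears in \cite{KP} and, for time-dependent media, in \cite{PV}. The exchange with an independent copy is the usual way to use absolute regularity \cite{Be,Br}. The third observation adapts the comparison with free transport from the theory of enhanced dissipation \cite{CKRZ,CDE}; see \cite{CDG} for finer estimates on the sphere. Lemma \ref{lem-reg} uses the idea of \cite[Lemma 3.9]{KR}, and Section \ref{sec-space} uses the classical expansion of \cite{LK}, as does \cite{KR}. No result of \cite{BKR,KP,KR} is assumed.

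Section \ref{sec-main} lists the hypotheses and states the results. It also explains a correction that the error bound printed in \cite{KR} requires for small $\alpha$. The momentum diffusion is derived in Section \ref{sec-mom}, and the spatial diffusion in Section \ref{sec-space}. Numbered statements of \cite{KR} refer to its arXiv version.

\section{Preliminaries and the main result}\label{sec-main}

\subsection{Notation}

We write $\eps=\sqrt\delta$ and $\hat k=k/|k|$. The unit sphere of $\R^d$ is $\Sp$, the average over it is $\av{\cdot}$, and $B(y,\rho)$ is an open ball. The norm $\|g\|_j$ is the sum of the suprema of the derivatives of $g$ of order at most $j$, in all of its variables. We fix $M>1$ and set $\cA(M)=\{(x,k):M^{-1}\le|k|\le M\}$.

Constants may depend on $d$, $M$, $H_0$ and the law of $H_1$. They do not depend on $\delta$, on the time horizon, or on the initial data. Bounds written as $O(\cdot)$ are deterministic. Throughout, $0<\delta\le\delta_*$, where $\delta_*$ is a small constant.

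\subsection{The Hamiltonian and the random medium}

The hypotheses are those of \cite{KR}. The background satisfies $H_0\in C^3(0,\infty)$ and $H_0'>0$; its velocity is $v(k)=H_0'(|k|)\hat k$. The field $H_1(x,l)$ has mean zero and $C^2$ realizations, its law is invariant under shifts in $x$, and the following conditions hold.

\begin{itemize}
\item[(A1)] The derivatives $\partial_x^\beta\partial_l^jH_1$ with $|\beta|\le2$, $j\le2$ are bounded by deterministic constants, locally uniformly in $l>0$.
\item[(A2)] If an event $A$ is determined by the field in a ball, and an event $A'$ by the field outside the concentric ball of radius larger by $\rho$, then $|\Prob(A'|A)-\Prob(A')|\le\varphi(\rho)$. Here $\varphi(\rho)\le C_p\rho^{-p}$ for every $p$.
\item[(A3)] The covariance $R(y,l)=\E[H_1(y,l)H_1(0,l)]$ is $C^\infty$ in $y$, and each $\partial_y^\beta R(0,l)$ is locally bounded in $l$. For each $l$, the power spectrum $\hat R(\cdot,l)$ vanishes identically on no hyperplane through the origin.
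\end{itemize}
The local boundedness in (A3) is all that we use of the requirement in \cite{KR} that $R$ be sufficiently smooth in $l$.

We record three consequences. First, let $\Gamma$ be a bounded measurable function of the restrictions $H_1^{\rm in}$, $H_1^{\rm out}$ of the field to the two regions in (A2), and let $\tilde H_1$ be an independent copy of $H_1$. Then
\begin{equation}\label{beta}
\big|\E\Gamma(H_1^{\rm in},H_1^{\rm out})-\E\Gamma(\tilde H_1^{\rm in},H_1^{\rm out})\big|\le2\varphi(\rho)\sup|\Gamma|.
\end{equation}
Indeed, (A2) gives $\sum_{i,j}|\Prob(A_i\cap A'_j)-\Prob(A_i)\Prob(A'_j)|\le2\varphi(\rho)$ for finite partitions into inner and outer events. Finite unions of rectangles form an algebra generating the product $\sigma$-algebra, so the two joint laws differ by at most $2\varphi(\rho)$ in variation norm.

Second, for every $p$ and locally uniformly in $l$,
\begin{equation}\label{decay}
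|\partial_y^\beta\partial_l^jR(y,l)|\le C_{\beta,p}(1+|y|)^{-p}
\qquad\text{if $j=0$, or if $j=1$ and $|\beta|\le3$.}
\end{equation}
For $|\beta|\le3$ the left side is bounded by covariances of derivatives listed in (A1), taken at $0$ and $y$, and \eqref{beta} applies. For $j=0$ and larger $\beta$, interpolate between the decay of $R$ and the bounds $|\partial^\beta R(y,l)|^2\le R(0,l)|\partial^{2\beta}R(0,l)|$.

Third, $H_1(\cdot,l)$ has mean-square derivatives of all orders, with $\E|\partial_x^\beta H_1|^2=|\partial^{2\beta}R(0,l)|$. They are also distributional derivatives of the realizations. Hence Sobolev's inequality gives
\begin{equation}\label{third}
\E\sup_{B(y,1)}|\nabla_x^3H_1(\cdot,l)|\le C,\qquad y\in\R^d,\quad M^{-1}\le l\le M.
\end{equation}

\subsection{The limit equations}

For $\theta\in\Sp$ and $l>0$ put $c=H_0'(l)$ and
\begin{equation}\label{D}
D(\theta,l)=-\int_0^\infty\nabla_y^2R(uc\theta,l)\,du .
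\end{equation}
By \eqref{decay}, $D$ is smooth in $\theta$, and $D$ and $\nabla_\theta D$ are locally Lipschitz in $l$. Since $R$ is even in $y$, Fourier inversion gives
\[
D(\theta,l)\xi\cdot\xi=\frac1{2c(2\pi)^{d-1}}\int_{\theta^\perp}(p\cdot\xi)^2\hat R(p,l)\,dp .
\]
Thus $D\theta=0$. Moreover, $D$ is positive definite on $\theta^\perp$, because $\hat R\ge0$ is continuous and, by (A3), positive on an open subset of $\theta^\perp$. Consequently $\dv_k(D(\hat k,|k|)\nabla_k)$ acts on each sphere $k=l\theta$ separately, as the symmetric operator
\[
L=L_l=l^{-2}\dv_{\Sp}\big(D(\theta,l)\nabla_{\Sp}\big).
\]
By compactness, $L$ is elliptic uniformly in $l\in[M^{-1},M]$. The equation of the momentum diffusion is
\begin{equation}\label{FP}
\partial_t\bar\phi=\cL\bar\phi,\qquad \cL=L+c\,\theta\cdot\nabla_x,\qquad \bar\phi(0,x,l\theta)=\phi_0(x,l\theta).
\end{equation}
Its solution is given by the Markov semigroup $P_t=e^{t\cL}$ of the diffusion on $\R^d\times\Sp$ with generator $\cL$.

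Let $\chi_j$ be the mean-zero solution of $L\chi_j=-c\theta_j$, and put $a_{ij}(l)=c\av{\theta_i\chi_j}$. The equation of the spatial diffusion is
\begin{equation}\label{heat}
\partial_tw=\sum_{i,j}a_{ij}(l)\,\partial_{x_i}\partial_{x_j}w,\qquad w(0,x,l)=\av{\phi_0(x,l\,\cdot)} .
\end{equation}
The matrix $a$ is symmetric and uniformly positive. Indeed, with $\mathcal E(f,g)=-\av{gLf}$ we have $a_{ij}=\mathcal E(\chi_i,\chi_j)$, and the Cauchy--Schwarz inequality gives $c|\xi|^2/d=\mathcal E(\xi\cdot\chi,\xi\cdot\theta)\le C(a\xi\cdot\xi)^{1/2}|\xi|$.

\subsection{The main results}

We study the solutions, defined by characteristics, of the Liouville equation
\begin{equation}\label{liouv}
\partial_t\phi+\nabla_xH_\delta\cdot\nabla_k\phi-\nabla_kH_\delta\cdot\nabla_x\phi=0 .
\end{equation}
Let $\phi_0\in C^1_b(\R^{2d})$, and write $\|\phi_0\|_*=\|\phi_0\|_1+\|\nabla_x^2\phi_0\|_0$. The first two theorems contain Theorems 2.1 and 2.5 of \cite{KR}.

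\begin{theorem}\label{thm-mom}
Let $\phi^\delta$ solve \eqref{liouv} with initial data $\phi_0(\delta x,k)$. There exist $\alpha_0=\alpha_0(d)>0$ and $C$ such that, for all $T\ge1$,
\[
\sup_{[0,T]\times\cA(M)}\Big|\E\phi^\delta\Big(\frac t\delta,\frac x\delta,k\Big)-\bar\phi(t,x,k)\Big|\le CT\delta^{2\alpha_0}\|\phi_0\|_1 .
\]
\end{theorem}

\begin{theorem}\label{thm-space}
For $0<\gamma\le1$ let $\bar\phi_\gamma(t,x,k)=\bar\phi(t/\gamma^2,x/\gamma,k)$, where $\bar\phi$ solves \eqref{FP} with initial data $\phi_0(\gamma x,k)$. There exist $C,\lambda>0$ such that, for all $t\ge0$,
\[
\sup_{\cA(M)}|\bar\phi_\gamma(t,x,k)-w(t,x,|k|)|\le C\big(\gamma+e^{-\lambda t/\gamma^2}\big)\|\phi_0\|_* .
\]
The left side is also at most $C\big(\gamma\log(2/\gamma)+e^{-\lambda t/\gamma^2}\big)\|\phi_0\|_1$.
\end{theorem}

Together they give the main result, which corresponds to Theorem 2.7 of \cite{KR}.

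\begin{theorem}\label{thm-main}
Let $0\le\alpha<\alpha_0$, and let $\phi_\delta$ solve \eqref{liouv} with initial data $\phi_0(\delta^{1+\alpha}x,k)$. For all $t\ge0$ and $(x,k)\in\cA(M)$,
\begin{equation}\label{main1}
\Big|\E\phi_\delta\Big(\frac t{\delta^{1+2\alpha}},\frac x{\delta^{1+\alpha}},k\Big)-w(t,x,|k|)\Big|
\le C\Big[(1+t)\delta^{2(\alpha_0-\alpha)}+\delta^\alpha+e^{-\lambda t/\delta^{2\alpha}}\Big]\|\phi_0\|_* ,
\end{equation}
with $C$ independent of $\alpha$. In particular, for $0<T_*\le t\le T$ the left side is at most
\begin{equation}\label{main2}
C(T_*)\,T\,\big(\delta^{\alpha_0-\alpha}+\delta^\alpha\big)\|\phi_0\|_* .
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
{\em The bound printed in \cite[Theorem 2.7]{KR} is $CT\delta^{\alpha_0-\alpha}$. For $\alpha_0/2\le\alpha<\alpha_0$ this is exactly \eqref{main2}. For small $\alpha$ the printed bound cannot hold, whatever the choice of $\alpha_0$. At $\alpha=0$ the limit is $\bar\phi$ rather than $w$, and for small $\alpha>0$ the error really is of order $\delta^\alpha$, as we show in Section \ref{sec-end}. The two theorems from which the bound is deduced in \cite{KR} give it with the additional terms $T\delta^\alpha+\delta^{\alpha/2}$. Estimate \eqref{main2} implies that statement for every $\alpha\in[0,\alpha_0)$.}
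\end{remark}

\section{From the Liouville equation to the momentum diffusion: proof of Theorem \ref{thm-mom}}\label{sec-mom}

\subsection{Plan of the proof}

We first prove two estimates for the limit semigroup. We then define a stopping time $\tau$, before which the medium ahead of the particle is almost independent of its past. The central step is Proposition \ref{prop-comp}: up to time $\tau$, a supersolution of the backward limit equation almost decreases in mean along the true trajectory. It is applied three times, to exclude turns, to exclude returns, and to prove the theorem.

We fix a starting point $(x_0,k_0)\in\cA(M)$ and put $l=|k_0|$, $c=H_0'(l)$.

\subsection{Two estimates for the momentum diffusion}

We use the following standard facts about a smooth symmetric elliptic operator on $\Sp$. Their constants are uniform in $l\in[M^{-1},M]$:
\begin{align}
\|f\|_{j+1}&\le C_j(\|Lf\|_j+\|f\|_0),\label{ell}\\
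\|e^{tL}f\|_0&\le Ct^{-(d-1)/4}\|f\|_{L^2},\qquad 0<t\le1,\label{nash}\\
\|e^{tL}f\|_0&\le Ce^{-\lambda t}\|f\|_0,\qquad t\ge0,\quad\av f=0.\label{gap}
\end{align}
The first follows from the $W^{2,p}$ estimates and Sobolev's inequality \cite{GT}. The second is Nash's bound \cite{Na,Da}, and the third follows from it and Poincar\'e's inequality. Also, as the semigroup of a stochastic differential equation with smooth coefficients \cite[Chapter V]{IW}, $P_t$ preserves $C_b^\infty(\R^d\times\Sp)$ and commutes there with $\cL$. It contracts the supremum norm and commutes with $\nabla_x$.

\begin{lemma}\label{lem-reg}
If $g\in C_b^\infty(\R^d\times\Sp)$, the function $G(t,x,\theta)=P_tg(x,\theta)$ on $[0,\infty)\times\R^d\times\Sp$ satisfies $\|G\|_3\le C\|g\|_6$.
\end{lemma}
{\bf Proof.} We have $LP_tg=P_t\cL g-c\theta\cdot P_t\nabla_xg$. By \eqref{ell} and induction on $j$, it follows that $\|P_tg(x,\cdot)\|_{C^j(\Sp)}\le C_j\|g\|_{2j}$ for all $t$ and $x$. The other derivatives can be moved onto $g$, since $\partial_t^n\partial_x^\beta P_tg=P_t\cL^n\partial_x^\beta g$. $\Box$

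\begin{lemma}\label{lem-dens}
Let $m=8(d+1)$. If $g\in C_c^\infty(\R^d)$ depends only on $x$, then
\[
\|P_tg\|_0\le C(t\wedge1)^{-m}\|g\|_{L^1(\R^d)},\qquad t>0.
\]
\end{lemma}
{\bf Proof.} We begin with an oscillatory integral. For $e\in\Sp$ and $\Lambda\ge1$,
\begin{equation}\label{phase}
|\av{e^{i\Lambda e\cdot\theta}\Phi}|\le C\Lambda^{-1/3}\|\Phi\|_{W^{1,1}(\Sp)} .
\end{equation}
To see this, put $p=e\cdot\theta$, $\eta=\Lambda^{-1/3}$ and $V=\nabla p/(|\nabla p|^2+\eta^2)$, with gradients taken on $\Sp$. As $|\nabla p|^2=1-p^2$, we have $|V|+|\dv V|\le C\eta^{-2}$ and $\|1-V\cdot\nabla p\|_{L^{d-1}}\le C\eta$. Split $\Phi=(V\cdot\nabla p)\Phi+(1-V\cdot\nabla p)\Phi$. After an integration by parts, the first term contributes at most $C\Lambda^{-1}\eta^{-2}\|\Phi\|_{W^{1,1}}$. The second contributes at most $C\eta\|\Phi\|_{W^{1,1}}$, by the embedding $W^{1,1}(\Sp)\subset L^{(d-1)/(d-2)}(\Sp)$. This proves \eqref{phase}.

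Let $S_\xi(t)$ be the semigroup on $L^2(\Sp)$ generated by $L+i\xi\cdot\theta$. Take $|\xi|\ge1$ and $\psi(t)=S_\xi(t)f$, where $f$ is smooth and $\|f\|_{L^2}=1$. The energy identity shows that $\|\psi(t)\|_{L^2}$ is nonincreasing and that $n(t):=\|\psi(t)\|_{H^1}$ satisfies $\int_0^2n^2\,dt\le C$. In the $L^2$ inner product,
\[
\frac d{du}\big(\psi(t+u),e^{iu\xi\cdot\theta}\psi(t)\big)=\big(L\psi(t+u),e^{iu\xi\cdot\theta}\psi(t)\big).
\]
Put $\Lambda=|\xi|^{3/7}$ and $s=\Lambda/|\xi|\le1$. For $0\le u\le s$ the right side is at most $C\Lambda\,n(t+u)n(t)$ in modulus. Integrate over $u\in[0,s]$ and apply \eqref{phase} at $u=s$ to obtain
\[
\|\psi(t)\|_{L^2}^2\le C\Lambda^{-1/3}n(t+s)n(t)+C\Lambda\int_0^sn(t+u)n(t)\,du .
\]
By the Cauchy--Schwarz inequality, $\int_0^1\|\psi\|_{L^2}^2dt\le C(\Lambda^{-1/3}+\Lambda s)\le C|\xi|^{-1/7}$. Monotonicity now gives
\[
\|S_\xi(t)\|_{L^2\to L^2}\le Ct^{-1/2}|\xi|^{-1/14},\qquad 0<t\le1.
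\]

Apply this bound on $14(d+1)$ equal subintervals of $[0,t/2]$. On $[t/2,t]$ use \eqref{nash} and the inequality $|S_\xi(u)f|\le e^{uL}|f|$, which follows from the Feynman--Kac formula. Since $|S_\xi(t)1|\le1$ for every $\xi$, we get
\[
\|S_\xi(t)1\|_0\le Ct^{-m}(1+|\xi|)^{-d-1},\qquad \xi\in\R^d,\quad 0<t\le1 .
\]
As $P_tg=(2\pi)^{-d}\int\hat g(\xi)e^{i\xi\cdot x}S_{c\xi}(t)1\,d\xi$, the lemma follows for $t\le1$. For $t>1$ use that $P_{t-1}$ is a contraction. $\Box$

\subsection{The characteristics and the stopping time}

Write $F(x,k)=\nabla_xH_1(x,|k|)$ and $\nabla_kH_1=\hat k\,\partial_lH_1(x,|k|)$. Let $Z(s)=(X(s),K(s))$ solve \eqref{flow}, that is,
\[
\dot X=v(K)+\eps\nabla_kH_1,\qquad \dot K=-\eps F,\qquad Z(0)=(x_0/\delta,k_0).
\]
Conservation of $H_\delta$ gives $|K(s)|=l+O(\eps)$ for all $s$. On the kinetic scale we use
\[
x_t=\delta X(t/\delta),\qquad\theta_t=\hat K(t/\delta).
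\]
The velocity $\dot x_t$ is a multiple of $\theta_t$, with factor $c+O(\eps)$. Moreover,
\begin{equation}\label{char}
\phi^\delta(t/\delta,x_0/\delta,k_0)=\phi_0(x_t,K(t/\delta))=\phi_0(x_t,l\theta_t)+O(\eps\|\phi_0\|_1).
\end{equation}

We need three scales. With $m$ as in Lemma \ref{lem-dens}, define $N$, $h$ and $r$ by
\begin{equation}\label{scales}
N=\eps^{-1/8},\qquad h^{8m+9}=\delta^{1/4},\qquad r=h^{m+1}.
\end{equation}
Say that a \emph{turn} occurs at time $t$ if $|\theta_t-\theta_{t_0}|\ge1/2$ for some $t_0\in\{0,h,2h,\dots\}$ with $t_0\le t\le t_0+2h$. Say that a \emph{return} occurs at time $t$ if $|x_t-x_{t'}|\le r$ for some $t'\in[0,t-h]$. The set of such times is closed. Let $\tau$ be the first of them, with $\tau=\infty$ if there is none.

Before $\tau$, the ray ahead of the particle leads away from its past. Precisely, if $\delta s<\tau$, then
\begin{equation}\label{ahead}
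|X(s)+uv(K(s))-X(s')|\ge u|v(K(s))|,\qquad 0\le s'\le s,\quad 0\le u\le2N .
\end{equation}
Indeed, suppose first that $\delta(s-s')\le h$. Then all the directions on $[s',s]$ lie within $1/2$ of a single $\theta_{t_0}$. They make acute angles with one another, so $(X(s)-X(s'))\cdot v(K(s))\ge0$. If instead $\delta(s-s')>h$, then $|X(s)-X(s')|>r/\delta\ge4N|v(K(s))|$. In both cases \eqref{ahead} follows.

\subsection{A consequence of mixing}

Until Section \ref{sec-rate} we assume that $1\le T\le1/\delta$.

\begin{lemma}\label{lem-mix}
Fix $s\le T/\delta$ and let $\pi=Z|_{[0,s]}$. Let $\Psi(\pi,H)$ be a bounded measurable function of a path and a field. Suppose that it depends on the field only in the unit neighborhood of the segment $\{X(s)+uv(K(s)):N\le u\le2N\}$. If $\tilde H_1$ is an independent copy of $H_1$, then
\[
\big|\E\big[\one_{\tau>\delta s}\Psi(\pi,H_1)\big]-\E\big[\one_{\tau>\delta s}\Psi(\pi,\tilde H_1)\big]\big|\le C\delta\sup|\Psi| .
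\]
\end{lemma}
{\bf Proof.} Split the event $\{\tau>\delta s\}$ according to the coordinatewise integer part $y\in\mathbb Z^d$ of $X(s)+\frac32Nv(K(s))$. At most $C\delta^{-2d}$ values of $y$ are possible. The neighborhood of the segment lies in $B(y,\frac23cN)$, while by \eqref{ahead} the path avoids $B(y,\frac43cN)$. Thus the piece corresponding to $y$ has the form $\{\pi\in\Pi_y\}$, where $\Pi_y$ is a set of paths avoiding the latter ball.

Take a smooth $\zeta:\R^d\to[0,1]$ that vanishes on $B(y,cN)$ and equals $1$ outside $B(y,\frac43cN)$. Let $\pi'$ be the path with the same starting point for the field $\zeta H_1$. It is a function of the field outside $B(y,cN)$. By uniqueness for ordinary differential equations, $\pi=\pi'$ whenever one of the two belongs to $\Pi_y$. Therefore
\[
\one_{\Pi_y}(\pi)\Psi(\pi,H)=\one_{\Pi_y}(\pi')\Psi(\pi',H)\qquad\text{for } H=H_1\text{ and }H=\tilde H_1 .
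\]
The right side depends on $H$ only in $B(y,\frac23cN)$, so \eqref{beta} applies with $\rho=cN/3$. The total error is at most $C\delta^{-2d}\varphi(cN/3)\sup|\Psi|\le C\delta\sup|\Psi|$. $\Box$

\subsection{The comparison principle}

\begin{proposition}\label{prop-comp}
Let $0\le t_0\le t_1\le T$ be deterministic, and put $\sigma=t_1\wedge\tau$. Let $G$ be a $C^3$ function on $[t_0,t_1]\times\R^d\times\Sp$, which may depend measurably on $(x_{t_0},\theta_{t_0})$. Assume that $(\partial_t+\cL)G\le0$ and that $\|G\|_3\le b$ for a deterministic $b$. Then
\[
\E\big[\one_{\tau\ge t_0}G(\sigma,x_\sigma,\theta_\sigma)\big]\le\E\big[\one_{\tau\ge t_0}G(t_0,x_{t_0},\theta_{t_0})\big]+CbT\delta^{1/4}.
\]
\end{proposition}
{\bf Proof.} We may take $b=1$. Let $f(s,x,k)=G(\delta s,\delta x,\hat k)$, so that each derivative of $f$ in $s$ or $x$ gains a factor $\eps^2$.

\medskip\noindent{\it Step 1. The correctors.} Define
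\[
W(x,k)=\int_0^NF(x+uv(k),k)\,du,\qquad Z^+(s)=\big(X(s)+Nv(K(s)),K(s)\big).
\]
Note that $v\cdot\nabla_xW=F(x+Nv,k)-F(x,k)$. Let $\Xi(x,k)$ and $J(s)$ be the vectors with components
\begin{align*}
\Xi_{ij}&=F_iW_j,&\Xi_j&=F\cdot\nabla_kW_j-\nabla_kH_1\cdot\nabla_xW_j,\\
J_{ij}&=\partial_{k_i}\partial_{k_j}f(s,Z(s)),& J_j&=\partial_{k_j}f(s,Z(s)).
\end{align*}
By (A1), $W=O(N)$, $\Xi=O(N^2)$, $J=O(1)$ and $\dot J=O(\eps)$. Along the trajectory,
\begin{align*}
\tfrac d{ds}f&=(\partial_s+v\cdot\nabla_x)f-\eps F\cdot\nabla_kf+O(\eps^3),\\
\tfrac d{ds}J_j&=-\eps\textstyle\sum_iF_iJ_{ij}+O(\eps^2),\\
\tfrac d{ds}W_j&=F_j(Z^+(s))-F_j(Z(s))-\eps\,\Xi_j(Z(s)).
\end{align*}
Consider the corrected test function
\[
Y(s)=f-\eps\nabla_kf\cdot W+\eps^2J(s)\cdot\int_s^{s+N}\Xi(Z(u))\,du,
\]
where $f$ and $W$ are evaluated on the trajectory at time $s$. When $Y$ is differentiated, the terms containing $F(Z(s))\cdot\nabla_kf$ cancel, and so do those containing $J\cdot\Xi(Z(s))$. What remains is
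\begin{equation}\label{Ydot}
\dot Y=(\partial_s+v\cdot\nabla_x)f-\eps\nabla_kf\cdot F(Z^+(s))+\eps^2J(s)\cdot\Xi(Z(s+N))+O(\eps^3N^3).
\end{equation}
The first term equals $\delta(\partial_t+c\theta\cdot\nabla_x)G+O(\eps^3)$. Also,
\begin{equation}\label{Yf}
|Y-f|\le C(\eps N+\eps^2N^3)\le C\delta^{1/4}.
\end{equation}

\noindent{\it Step 2. Straightening the path.} We replace $Z(s+N)$ by $Z^+(s)$ in \eqref{Ydot}. These points differ by $O(\eps N)$ in momentum and by $O(\eps N^2)$ in position. Each component of $\Xi(x,k)$ is a finite sum of terms
\[
\mu(k)\,\partial H_1(x,|k|)\int_0^Nu^n\,\partial'H_1(x+uv(k),|k|)\,du .
\]
Here $n\in\{0,1\}$, $\mu$ is Lipschitz, $\partial$ is a first derivative, and $\partial'$ is a component of $\nabla_x$, $\nabla_x\partial_l$ or $\nabla_x^2$. The replacement moves the points $x+uv(k)$ by at most $\rho:=C\eps N^2<1$. By (A1), all the factors are Lipschitz in $(x,|k|)$, except that $\nabla_x^2H_1$ is only known to be Lipschitz in $|k|$. Set
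\[
\osc(y)=\sup_{|y'-y|\le\rho}|\nabla_x^2H_1(y',l)-\nabla_x^2H_1(y,l)| .
\]
Then $\osc$ is bounded, $\E\osc(y)\le C\rho$ by \eqref{third}, and
\begin{equation}\label{straight}
|\Xi(Z(s+N))-\Xi(Z^+(s))|\le C\eps N^4+CN\int_N^{2N}\osc\big(X(s)+uv(K(s))\big)\,du .
\end{equation}

\noindent{\it Step 3. Averaging.} Fix $s\in[t_0/\delta,t_1/\delta]$. The quantities $\nabla_kf$, $J(s)$ and $Z^+(s)$ are functions of the path up to time $s$. Given that path, $F(Z^+(s))$, $\Xi(Z^+(s))$ and the integral in \eqref{straight} involve only the field near the segment of Lemma \ref{lem-mix}. On $\{\tau>\delta s\}$ we may therefore average them over the field with the path held fixed. This changes $\E[\one_{\tau>\delta s}\dot Y]$ by $O(\eps^3)$.

The right side of \eqref{straight} has average at most $C\eps N^4$. For a fixed point $(x,k)$ we have $\E F=0$ and
\[
\E\,\Xi_{ij}=-\int_0^N\partial_{y_i}\partial_{y_j}R(uv(k),|k|)\,du=:D^N_{ij}(k).
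\]
By stationarity $\E\dv_x(W_j\nabla_kH_1)=0$. Since $\dv_x\nabla_kH_1=\dv_kF$, this gives
\[
\E\,\Xi_j=\E[F\cdot\nabla_kW_j+W_j\dv_kF]=\sum_i\partial_{k_i}D^N_{ij}(k).
\]
Thus the average of $J\cdot\Xi$ is $\dv_k(D^N\nabla_kf)$. By \eqref{decay}, $D^N-D$ and its $k$-derivatives are $O(N^{-8})=O(\eps)$. As $|K|=l+O(\eps)$, the average equals $L_{|K|}G+O(\eps)=L_lG+O(\eps)$. Altogether,
\[
\E\big[\one_{\tau>\delta s}\dot Y(s)\big]\le\delta\,\E\big[\one_{\tau>\delta s}(\partial_t+\cL)G(\delta s,x_{\delta s},\theta_{\delta s})\big]+C\eps^3N^4\le C\eps^3N^4 .
\]
Integration over $s\in[t_0/\delta,t_1/\delta]$ yields
\[
\E\big[\one_{\tau\ge t_0}\big(Y(\sigma/\delta)-Y(t_0/\delta)\big)\big]\le CT\eps N^4=CT\delta^{1/4},
\]
and \eqref{Yf} completes the proof. $\Box$

\subsection{The probability of stopping}

\begin{proposition}\label{prop-tau}
We have $\Prob(\tau\le T)\le CT^3h$.
\end{proposition}
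{\bf Proof.} {\it Turns.} Fix a multiple $t_0\le T$ of $h$, and let $t_1=(t_0+2h)\wedge T$. The function $q(\theta)=|\theta-\theta_{t_0}|^2$ satisfies $|Lq|\le C$ and $|\nabla_{\Sp}q|^2\le4q$. Put $G=Q^2$, where $Q=q+C_1(t_0+2h-t)\ge q$. For a large constant $C_1$,
\[
(\partial_t+\cL)G=2Q(Lq-C_1)+2l^{-2}D\nabla_{\Sp}q\cdot\nabla_{\Sp}q\le0 .
\]
Along the trajectory $G$ is nonnegative and starts from $4C_1^2h^2$. If $\tau\le T$ is a turn relative to $t_0$, then $\sigma=\tau$ and $G(\sigma,x_\sigma,\theta_\sigma)\ge1/16$. By Proposition \ref{prop-comp}, this event has probability at most $C(h^2+T\delta^{1/4})$. There are at most $CT/h$ choices of $t_0$.

{\it Returns.} Suppose that $\tau\le T$ and $|x_\tau-x_{t'}|\le r$ with $t'\le\tau-h$. Round $t'$ and $\tau$ down to multiples $t_0$ and $t_1$ of $r$. Since the speed is bounded,
\begin{equation}\label{ret}
\tau\ge t_1,\qquad |x_{t_1}-x_{t_0}|\le C_2r,
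\end{equation}
and $t_1-t_0\ge h/2$. Now fix such a pair $t_0,t_1\le T$. Take a smooth $g(x)\ge0$, equal to $1$ for $|x|\le C_2r$, with $\|g\|_{L^1}\le Cr^d$ and $\|g\|_6\le Cr^{-6}$. The function
\[
G(t,x,\theta)=(P_{t_1-t}g)(x-x_{t_0},\theta)
\]
is a nonnegative solution of $(\partial_t+\cL)G=0$. Lemmas \ref{lem-reg} and \ref{lem-dens} give $\|G\|_3\le Cr^{-6}$ and $G(t_0,\cdot)\le Ch^{-m}r^d$. On the event \eqref{ret} we have $G(\sigma,x_\sigma,\theta_\sigma)=1$. By Proposition \ref{prop-comp}, this event has probability at most $C(h^{-m}r^d+T\delta^{1/4}r^{-6})$. There are at most $CT^2/r^2$ pairs.

Adding the two contributions, we find
\[
\Prob(\tau\le T)\le CT^3\big(h+\delta^{1/4}h^{-1}+h^{-m}r^{d-2}+\delta^{1/4}r^{-8}\big).
\]
By \eqref{scales} and because $d\ge3$, each term in the parentheses is at most $h$. $\Box$

\subsection{The rate of convergence}\label{sec-rate}

{\bf Proof of Theorem \ref{thm-mom}.} Assume that $\|\phi_0\|_1\le1$ and, at first, that $T\le1/\delta$. Let $g(x,\theta)=\phi_0(x,l\theta)$. Mollification provides a smooth $g^h$ with $\|g-g^h\|_0\le Ch$ and $\|g^h\|_6\le Ch^{-6}$. For $t\le T$, apply Proposition \ref{prop-comp} on $[0,t]$ to the two functions $G(u,\cdot)=\pm P_{t-u}g^h$. They are bounded by a constant, and $\sigma=t$ unless $\tau\le T$. Hence, by Lemma \ref{lem-reg} and Proposition \ref{prop-tau},
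\[
|\E g^h(x_t,\theta_t)-P_tg^h(x_0,\theta_0)|\le CT\delta^{1/4}h^{-6}+C\,\Prob(\tau\le T)\le CT^3h .
\]
Replacing $g^h$ by $g$ costs $Ch$. In view of \eqref{char}, the error in the theorem is at most $CT^3h$.

The error is also at most $2$, and $\min(1,T^3h)\le Th^{1/3}$. So it is at most $CTh^{1/3}$, a bound that holds trivially when $T>1/\delta$. This proves the theorem with $\delta^{2\alpha_0}=h^{1/3}$, that is, with $\alpha_0=1/(24(8m+9))$. $\Box$

\section{From the momentum diffusion to the spatial diffusion: proof of Theorems \ref{thm-space} and \ref{thm-main}}\label{sec-space}

\subsection{The diffusive limit}

{\bf Proof of Theorem \ref{thm-space}.} Fix $l$, assume that $\|\phi_0\|_1\le1$, and let $g(x,\theta)=\phi_0(x,l\theta)$. The function $\bar\phi_\gamma$ solves
\[
\partial_t\bar\phi_\gamma=\cL_\gamma\bar\phi_\gamma,\qquad\cL_\gamma=\gamma^{-2}L+\gamma^{-1}c\,\theta\cdot\nabla_x,\qquad\bar\phi_\gamma(0)=g .
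\]
By the definition of $a_{ij}$, the equation $L\psi_{ij}=a_{ij}-c\theta_i\chi_j$ has a mean-zero solution. The functions $\chi_j$ and $\psi_{ij}$ are bounded, by \eqref{gap}. Put $\tilde w(t)=w(t+\gamma^2)$ and
\[
w_1=\sum_j\chi_j\partial_{x_j}\tilde w,\qquad w_2=\sum_{i,j}\psi_{ij}\partial_{x_i}\partial_{x_j}\tilde w,\qquad z=e^{tL/\gamma^2}(g-\av g).
\]
Then $Lw_1=-c\theta\cdot\nabla_x\tilde w$ and $Lw_2=\partial_t\tilde w-c\theta\cdot\nabla_xw_1$. Hence $U=\tilde w+\gamma w_1+\gamma^2w_2+z$ satisfies
\begin{equation}\label{resid}
(\partial_t-\cL_\gamma)U=\gamma\partial_tw_1+\gamma^2\partial_tw_2-\gamma c\,\theta\cdot\nabla_xw_2-\gamma^{-1}c\,\theta\cdot\nabla_xz .
\end{equation}

By \eqref{gap}, $|z|+|\nabla_xz|\le Ce^{-\lambda t/\gamma^2}$. The Gaussian kernel of \eqref{heat} gives
\begin{equation}\label{gauss}
\|\nabla^jw(t)\|_0\le Ct^{-(j-i)/2}\|\nabla^iw(0)\|_0,\qquad 0\le i\le j .
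\end{equation}
Taking $i=1$, we find that $|U-w-z|\le C\gamma$, and in particular $|U(0)-g|\le C\gamma$. We also get $\gamma^2\int_0^\infty\|\nabla^4\tilde w\|_0\,dt\le C\gamma$. The maximum principle, in the form of It\^o's formula for the diffusion generated by $\cL_\gamma$, and \eqref{resid} now yield
\[
\|\bar\phi_\gamma(t)-U(t)\|_0\le C\gamma+\int_0^t\|(\partial_u-\cL_\gamma)U(u)\|_0\,du\le C\gamma+C\gamma\int_{\gamma^2}^\infty\|\nabla^3w(u)\|_0\,du .
\]
In the last integral use \eqref{gauss} with $i=0$ for $u\ge1$. For $u\le1$, the choice $i=2$ bounds the integral by $C\|\phi_0\|_*$, and the choice $i=1$ bounds it by $C\log(2/\gamma)$. Both assertions follow. $\Box$

\subsection{The main theorem and the size of the error}\label{sec-end}

{\bf Proof of Theorem \ref{thm-main}.} Put $\gamma=\delta^\alpha$. The function $\phi_0(\gamma x,k)$ has $C^1$ norm at most $\|\phi_0\|_1$. Apply Theorem \ref{thm-mom} to it, with the time horizon $1+t/\gamma^2$:
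\begin{equation}\label{kin}
\Big|\E\phi_\delta\Big(\frac t{\delta\gamma^2},\frac x{\delta\gamma},k\Big)-\bar\phi_\gamma(t,x,k)\Big|\le C(1+t)\delta^{2(\alpha_0-\alpha)}\|\phi_0\|_1 .
\end{equation}
Adding the estimate of Theorem \ref{thm-space} gives \eqref{main1}. For $T_*\le t\le T$ we have $1+t\le C(T_*)T$ and $e^{-\lambda t/\gamma^2}\le C(T_*)\gamma$, and \eqref{main2} follows. $\Box$

\medskip
We finish by justifying the claim in Remark \ref{rem} that the term $\delta^\alpha$ is necessary. Take $\phi_0$ smooth and compactly supported, with $w(0,\cdot,l)\not\equiv0$. Multiply the equation for $\bar\phi_\gamma$ by $\chi_j$ and average over $\Sp$. Since $\av{\theta_jw}=0$, this gives
\[
\frac c\gamma\av{\theta_j(\bar\phi_\gamma-w)}=c\sum_i\partial_{x_i}\av{\theta_i\chi_j\bar\phi_\gamma}-\gamma\,\partial_t\av{\chi_j\bar\phi_\gamma}.
\]
By Theorem \ref{thm-space}, as $\gamma\to0$ the right side tends to $\sum_ia_{ij}\partial_{x_i}w$ in the sense of distributions on $(T_*,T)\times\R^d$, where $T_*<T$. This limit is nonzero for some $j$. Hence, for all small $\gamma$, the supremum of $|\bar\phi_\gamma-w|$ over a fixed compact set is at least $c_1\gamma$, with $c_1>0$.

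If $0<\alpha<2\alpha_0/3$, the error in \eqref{kin} is $o(\delta^\alpha)$. The supremum of the left side of \eqref{main1} over that compact set is then at least $c_1\delta^\alpha/2$ for small $\delta$. So for no $\alpha_0'>0$ can it be $O(\delta^{\alpha_0'-\alpha})$ for all small $\alpha>0$.

\end{document}
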